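\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\emp}{{\rm emp}}
\newcommand{\Fl}{{\rm Fluct}}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\G}{\mathbb G}
\newcommand{\EG}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\mathsf p}
\newcommand{\kk}{\mathsf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{Sharp concentration bounds for Riesz-type gases at all temperatures}
\author{Claude}
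\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the empirical measure of a Riesz gas lies from the thermal equilibrium measure. For the kernel $|x|^{2s-d}$ with $0<s<\min\{1,d/2\}$, and for every inverse temperature $\beta\ge1/N$, the bounded-Lipschitz distance has the order of an explicit matching term plus an explicit correlation term, with a Gaussian tail above that order. At low temperature the order is $N^{-\min\{1,2s\}/d}$. This improves the bound $N^{-s/d}$ of Garc\'ia-Zelada and Padilla-Garza and settles their question about the rate $N^{-1/d}$. The upper bounds hold for Riesz-type kernels and dual H\"older norms, with no assumption on the equilibrium measure. They come from a maximum principle for the electric potential of the grand-canonical gas.
\end{abstract}

\section{Introduction and motivation}

Consider $N\ge2$ particles $X_N=(x_1,\dots,x_N)$ in $\R^d$, with energy and Gibbs measure
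\begin{equation}
\mathcal H_N(X_N)=\sum_{i\ne j}g(x_i-x_j)+N\sum_{i=1}^NV(x_i),\qquad
d\Pb_{N,\beta}=\frac1{Z_{N,\beta}}e^{-\beta\mathcal H_N}\,dX_N .
\end{equation}
Here $V$ confines the particles and $g$ repels them. The model case is the Riesz kernel
\begin{equation}\label{riesz}
g(x)=c_{d,s}|x|^{2s-d},\qquad(-\Delta)^sg=\delta_0,\qquad0<s<\min\{1,d/2\}.
\end{equation}

For large $N$, the empirical measure is close to the thermal equilibrium measure. For Coulomb gases in dimension $d\ge3$, their distance is of order $N^{-1/d}$ \cite{CHM,PG}. For Riesz-type kernels, Garc\'ia-Zelada and Padilla-Garza proved the bound $N^{-s/d}$, and asked whether $N^{-1/d}$ is still the truth \cite[Theorem 3.4 and Section 4, item 4]{GP}.

Two effects decide the answer. The first is the cost of matching $N$ atoms to a density. The second is that each particle digs a hole around itself, which lowers the energy and displaces the mean density. We show that the distance has the order of the sum of these two effects. The second one can dominate only when $s<1/2$.

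\section{Main definitions}

\subsection{Interacting gases}

We identify measures with their densities, and write $\Pb$ and $\E$ for the Gibbs measure and its expectation. Throughout, $\theta=N\beta\ge1$ and $0<s<\min\{1,d/2\}$.

\begin{definition}
Let $\emp_N=\frac1N\sum_i\delta_{x_i}$, $h^\nu=g*\nu$ and $\En(\nu)=\iint g(x-y)\,d\nu\,d\nu$. Let $\En^{\ne}$ be the same integral with the diagonal removed. The equilibrium measure $\mu_\infty$ and the thermal equilibrium measure $\mu=\mu_\theta$ minimize, among probability measures,
\[
\En_V(\nu)=\En(\nu)+\int V\,d\nu\qquad\text{and}\qquad\En_V^\theta(\nu)=\En_V(\nu)+\frac1\theta\int\nu\log\nu,
\]
respectively. We set ${\rm F}_N=\En^{\ne}(\emp_N-\mu)$ and $\Fl[f]=\int f\,d(\emp_N-\mu)$.
\end{definition}

\begin{definition}
A kernel $g$ is of \emph{Riesz type} of order $s$ if it is the fundamental solution, vanishing at infinity, of an operator
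\[
Lf(x)=\frac12\int\big(2f(x)-f(x+y)-f(x-y)\big)\mathsf J(y)\,dy,
\]
where $\mathsf J$ is even and $\mathsf J(y)\asymp|y|^{-d-2s}$. A potential $V$ is \emph{admissible} if $V\in C^2$ and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{definition}

The condition on $g$ is what item 10 of \cite[Definition 2.6]{GP} provides (see Lemma 7.1 there), and we need none of the other items. The growth condition on $V$ is a pointwise, slightly stronger form of the integrability assumed in \cite{GP}. We do not assume that $\mu_\infty$ is bounded.

\subsection{Norms and rates}

Fix $\alpha\in(s,1]$, let $\|f\|_{C^{0,\alpha}}=\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$, and set
\[
D_\alpha=\|\emp_N-\mu_\theta\|_{C^{0,\alpha}_*}=\sup\{\Fl[f]:\|f\|_{C^{0,\alpha}}\le1\}.
\]
Thus $D_1$ is the bounded-Lipschitz distance. Let
\[
\eps=N^{-1/d},\qquad\gamma=\theta\eps^{2s}
\]
be the interparticle distance and the inverse temperature at that scale. Sums over $\ell$ always run over dyadic numbers $\ell\le1$.

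\begin{definition}
The \emph{correlation term} is $\delta=N^{-2s/d}$ if $\gamma\ge1$. If $\gamma<1$, it is
\[
\delta=N^{-2s/d}\times\begin{cases}\gamma^{2s/(d-2s)},&4s<d,\\ \gamma\log(e/\gamma),&4s=d,\\ \gamma^{(d-2s)/(2s)},&4s>d.\end{cases}
\]
The \emph{matching term} is
\[
\m_\alpha=\m_\alpha(N,\theta)=\begin{cases}N^{-\alpha/d},&\alpha<d/2,\\ N^{-1/2}\sqrt{\log(e+N^s/\theta)},&d=2,\ \alpha=1,\\ N^{-\alpha}+N^{-1/2}\sum_{\ell\ge1/N}\ell^{\alpha-1/2}\min\{1,\theta^{-1/2}\ell^{-s}\},&d=1,\ \alpha\ge1/2.\end{cases}
\]
We call $\alpha$ \emph{exceptional} if $\alpha=2s<1$. We put $R_\alpha=\m_\alpha+\delta$, except that $R_\alpha=\m_\alpha+\delta\log N$ for exceptional $\alpha$.
\end{definition}

In dimension one, $\m_1\asymp N^{-1}+(N\theta)^{-1/2}$. We always have $\delta\le\eps^{2s}$ and $(N\theta)^{-1/2}\le C\m_\alpha$. For non-exceptional $\alpha$,
\begin{equation}\label{lowT}
R_\alpha\asymp N^{-\min\{\alpha,2s\}/d}\qquad\text{whenever }\gamma\ge1.
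\end{equation}
This regime includes fixed $\beta$.

Let $\mathcal D=\{g*\sigma:\sigma\in L^1\cap L^\infty\}$, with $L(g*\sigma)=\sigma$. This space contains $C^2_c$. We will use
\[
\|f\|_\theta^2=\int|\widehat f(\xi)|^2\min\{|\xi|^{2s},\theta\}\,d\xi,\qquad[\sigma]=\int\sup_{B(x,\eps)}|\sigma|\,dx .
\]
Positive constants $C,c,N_0$, and those implicit in $\asymp$, depend only on $d,s,g,V,\alpha$. In particular they do not depend on $N$ or $\beta$.

\section{Main results}

In all statements, $g$ is of Riesz type, $V$ is admissible, $s<\alpha\le1$ and $\beta\ge1/N$. The first result is the concentration inequality.

\begin{theorem}\label{T:upper}
For every $r\ge0$,
\[
\Pb\big(\|\emp_N-\mu_\theta\|_{C^{0,\alpha}_*}>CR_\alpha+r\big)\le\exp(-cN^2\beta r^2).
\]
Moreover, $\E D_\alpha\le CR_\alpha$.
\end{theorem}

Section \ref{S:conc} contains the proof. The inequality of \cite{GP} has $N^{-s/d}$ in place of $R_\alpha$, and $R_\alpha$ is smaller than this by a power of $N$ in every case. The next result shows that the new threshold is optimal.

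\begin{theorem}\label{T:lower}
Let $g$ be the Riesz kernel \eqref{riesz}, and let $\nabla V$ and $\nabla^2V$ grow at most polynomially. Suppose that $\alpha=1$, or that $\alpha<d/2$ is not exceptional. Then
\[
cR_\alpha\le\E D_\alpha\le CR_\alpha\qquad\text{and}\qquad\Pb(D_\alpha\ge cR_\alpha)\ge c.
\]
\end{theorem}

This is proved in Section \ref{S:lower}, together with the following answer to the question of \cite{GP}.

\begin{corollary}\label{C:question}
Under the hypotheses of Theorem \ref{T:lower}, let $\beta$ depend on $N$, and couple the gases for different $N$ in any way. Then $\limsup N^{1/d}D_1<\infty$ almost surely if and only if one of the following holds:
\begin{itemize}
\item[1.] $d\ge3$ and $s\ge1/2$.
\item[2.] $d\ge3$, $s<1/2$ and $\beta=O(N^{-(d-2s)/(2sd)})$.
\item[3.] $d=2$, $s\ge1/2$ and $\inf_N\gamma>0$.
\end{itemize}
In particular, for fixed $\beta$ the rate $N^{-1/d}$ holds exactly when $s\ge1/2$.
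\end{corollary}

Letting $\beta\to\infty$ gives a transport inequality for point configurations, which covers energy minimizers.

\begin{corollary}\label{C:transport}
If $\alpha$ is not exceptional, every configuration $X_N$ satisfies
\[
\|\emp_N-\mu_\infty\|_{C^{0,\alpha}_*}\le CN^{-\min\{\alpha,2s\}/d}+CN^{-1}\big(\mathcal H_N(X_N)-\min\mathcal H_N\big)^{1/2}.
\]
\end{corollary}

The proof is at the end of Section \ref{S:conc}. All of these results rest on the following Moser--Trudinger-type inequalities, proved in Section \ref{S:laplace}. Their point is that $\delta$ appears multiplied by the size of $f$, or squared.

\begin{theorem}\label{T:MT}
Let $N\ge N_0$.
\begin{itemize}
\item[1.] If $f\in\mathcal D$ and $\min\{\|f\|_\infty+\|Lf\|_\infty,\ \theta\|f\|_\infty\}\le1/2$, then
\[
\log\E e^{N\theta\Fl[f]}\le CN\theta\big(\|f\|_\theta^2+\delta[Lf]+\delta^2\big)+C.
\]
\item[2.] If $\gamma\le1$, $f$ is continuous and $\theta\|f\|_\infty\le1/2$, then
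\[
\log\E e^{N\theta\Fl[f]}\le CN\theta\Big(\theta\int(f^2+\delta|f|)\,d\mu+\delta^2\Big)+C.
\]
\end{itemize}
\end{theorem}

\section{Further work}

\begin{itemize}
\item[1.] We do not know whether the factor $\log N$ is needed for the exceptional exponent. The bounded-Lipschitz distance is never exceptional.
\item[2.] We do not prove the lower bound for $d=1$ and $1/2\le\alpha<1$. Nor do we prove it for general Riesz-type kernels, since our argument uses homogeneity.
\item[3.] The term $\delta$ is produced by a shift of the mean. Does it disappear if $\mu_\theta$ is replaced by $\E\,\emp_N$?
\end{itemize}

\section{Literature comparison}

The closest work is \cite{GP}, which extends \cite{CHM,PG} from Coulomb to Riesz-type kernels by bounding the distance with the energy ${\rm F}_N$. To our knowledge, its rate $N^{-s/d}$ was the best available for $D_\alpha$ over the whole range of temperatures. Item 2 of \cite[Theorem 3.6]{GP} (arXiv version) states a Laplace bound with error $N^{-2\alpha/d}$. Step 4 of Section \ref{S:lower} shows that this error cannot be correct when $\alpha>2s$ and $\gamma\ge1$.

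Peilen and Serfaty \cite{PS} prove local laws for Riesz gases, and fluctuation bounds for $C^5$ test functions supported in the bulk. They assume a regular, nondegenerate free boundary, and their dependence on $\gamma$ is not optimal as $\gamma\to0$. Their estimates are local and ours are global, so neither set contains the other. Boursier \cite{Bo} obtains optimal local laws for the one-dimensional gas on the circle, where symmetry rules out a shift of the mean. Marzo and Mas \cite{MM} bound an energy discrepancy of minimizers on the sphere.

For fixed $\theta$ and $4s>d$, the next-order partition function is bounded in $N$ \cite{DJ,DGR,WZ}, which makes the gas comparable to independent particles. For $4s\le d$, lower bounds on its divergence are obtained in \cite{DGR} by conditioning on a dyadic partition. Appendix B uses a related conditioning.

Several ideas are borrowed. Thoma \cite{Th} introduced a maximum principle for the one-point function of the Coulomb gas, and Section \ref{S:GC} is in that spirit. Exponential moments of the potential are studied by other means in \cite{PPT}. Lemma \ref{L:neg} recalls Kennedy's comparison of Coulomb systems with mean-field theory \cite{Ke} and Berman's sub-Gaussian inequalities \cite{Be}. Treating a Laplace transform as a change of potential goes back to Johansson \cite{Jo}. The planar factor $\sqrt{\log}$ is that of \cite{AKT}, and our lower bound for it is a variant of the PDE approach of \cite{AST}.

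\section{Preliminaries}

\subsection{The heat kernel and a maximum principle}

Let $\hk_t$ be the kernel of $e^{-tL}$. It is an even, continuous probability density, and
\begin{equation}\label{heat}
\hk_t(x)\asymp\min\{t^{-d/(2s)},\,t|x|^{-d-2s}\}.
\end{equation}
This is \cite[Theorem 1.1]{CK} for $t\le1$, and follows for all $t$ by rescaling $\mathsf J$. Hence $g=\int_0^\infty\hk_t\,dt\asymp|x|^{2s-d}$. Also $\widehat g\asymp|\xi|^{-2s}$. Put $\kk_t=\int_0^t\hk_\tau\,d\tau=g-g*\hk_t$. For $t=r^{2s}$,
\begin{equation}\label{kt}
0\le\kk_t\le C\min\{|x|^{2s-d},t^2|x|^{-d-2s}\},\qquad\int\kk_t=t,\qquad g*\hk_t\le Cr^{2s-d}.
\end{equation}
As $t\to0$, $\kk_t/t$ is an approximate identity. We fix an even smooth probability density $\chi$ supported in the unit ball, and let $\chi_r=r^{-d}\chi(\cdot/r)$.

If $\gamma\le1$ and $r=\theta^{-1/(2s)}$, then $r\ge\eps$, and integration in polar coordinates gives
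\begin{equation}\label{deltaint}
\delta\asymp\int_{B_r}g\min\{1,\beta g\},\qquad\beta r^{4s-d}+\int_{\{2\beta g>1\}}g\le C\delta.
\end{equation}

\begin{lemma}\label{L:max}
Let $m\in L^1\cap L^\infty$ and $A\ge0$. If $m\le0$ a.e.\ on $\{g*m>A\}$, then $g*m\le A$.
\end{lemma}

\begin{proof}
The function $z=g*m$ is continuous and vanishes at infinity. Suppose that its maximum $z(y)$ exceeds $A$. By \eqref{heat}, $z(y)-\hk_t*z(y)$ is at least a positive multiple of $t$ for small $t$. But this difference equals $\kk_t*m(y)$, which is at most $O(t^2)$ because $m\le0$ near $y$.
\end{proof}

For random variables, $\|\cdot\|_p$ is the $L^p(\Pb)$ norm. We often use the following elementary fact, for $Z\ge0$ and $p\ge1$:
\begin{equation}\label{mom}
\E e^{\lambda Z}\le e^B\quad\Longrightarrow\quad\|Z\|_p\le C(B+p)/\lambda.
\end{equation}

\subsection{The thermal equilibrium measure}

We recall the first order condition and the splitting formula (see \cite[Sections 2.5 and 5.1]{Se}):
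\begin{equation}\label{split}
\mu=e^{\theta(c_\theta-V-2h^\mu)},\qquad d\Pb=K^{-1}e^{-N\theta{\rm F}_N}\,d\mu^{\otimes N}.
\end{equation}
Here $c_\theta$ is a constant and $K$ is the next-order partition function.

\begin{lemma}\label{L:thermal}
\begin{itemize}
\item[1.] There is $C_0$ such that $\omega:=e^{\theta(C_0-V)}$ dominates $e^\theta\mu e^{2\theta h^\mu}$. It also dominates $e^\theta$ times the conditional density, under $\Pb$, of one particle given the others.
\item[2.] Let $\mu'=(1-\tau)\mu$ with $0\le\tau\le1/2$, and let $f$ be bounded and continuous. There is a positive, continuous, bounded, integrable solution of
\begin{equation}\label{tilt}
\nu=\mu'\exp\big(\theta f-2\theta g*(\nu-\mu')\big).
\end{equation}
If $\theta\|f\|_\infty\le1$, every such solution satisfies $\nu\le e^2\mu'$. If $f\in\mathcal D$ and $\|f\|_\infty+\|Lf\|_\infty\le1$, it satisfies $\nu\le C$. In particular, $\mu\le C$.
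\end{itemize}
\end{lemma}

\begin{proof}
1. By \eqref{split}, $c_\theta=\En_V^\theta(\mu)+\En(\mu)$. A fixed competitor gives $\En_V^\theta(\mu)\le C$. Jensen's inequality gives $\En_V^\theta(\mu)-\En(\mu)\ge-\theta^{-1}\log\int e^{-\theta V}\ge-C$. So $|c_\theta|\le C$, which is the first claim.

The conditional density of $x_1$ is proportional to $\exp(-\theta V-2\beta\sum_{j\ge2}g(\cdot-x_j))\le e^{-\theta V}$. The normalizing constant is at least $e^{-C\theta}$, by Jensen's inequality on a unit cube.

2. The right side of \eqref{tilt} is a continuous compact self-map of the set of $\nu\in L^1$ with $0\le\nu\le\mu'e^{\theta\|f\|_\infty+2\theta h^{\mu'}}$. Schauder's theorem gives a solution.

Let $\theta\|f\|_\infty\le1$. Then $\mu'-\nu\le0$ wherever $2\theta g*(\mu'-\nu)>1$. Lemma \ref{L:max} gives $2\theta g*(\mu'-\nu)\le1$, and so $\nu\le e^2\mu'$.

For the other bound, take a smooth nondecreasing $\Theta$ with $\Theta(t)\ge t$, with equality for $t\ge-1$, and with $\Theta=-2$ on $(-\infty,-3]$. Let
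\[
z=\Theta(c_\theta-V)+f-2g*(\nu+\tau\mu).
\]
By \eqref{split} and \eqref{tilt}, $\nu\le e^{\theta z}$ everywhere, and $\nu=(1-\tau)e^{\theta z}$ where $z>0$. The function $\Theta(c_\theta-V)+2$ is bounded in $C_c^2$ uniformly in $\theta$. So $z+2=g*m$ with $m\le C_1-2\nu$ for some constant $C_1\ge1$. On $\{z>\theta^{-1}\log C_1\}$ we have $m\le0$. Lemma \ref{L:max} gives $z\le\theta^{-1}\log C_1$, that is, $\nu\le C_1$.
\end{proof}

Since $V$ is admissible, for each $M$ we have, uniformly in $\theta\ge1$,
\begin{equation}\label{decay}
\omega(x)\le e^{-2\theta}|x|^{-M}\qquad\text{for }|x|\text{ large enough}.
\end{equation}
Let $B^*$ be a ball outside of which this holds with $M=2d+2$. It follows that $[\mu]+\|h^\mu\|_\infty+\|h^\mu\|_\theta\le C$.

\section{Proof of statements about the grand-canonical gas}\label{S:GC}

Let $\nu$ be continuous and integrable, with $0<\nu\le\Lambda$. In this section, constants depend only on $g$ and $\Lambda$, and we write $b=\theta\delta$.

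For a finite configuration $X$ with $\#X$ points, let $\emp=\frac1N\sum_{x\in X}\delta_x$ and
\[
\phi=2\theta\,g*(\emp-\nu).
\]
Let $\G_\nu$, with expectation $\EG$, be the law whose density is proportional to $e^{-N\theta\En^{\ne}(\emp-\nu)}$ with respect to the Poisson process of intensity $N\nu$. This density is at most exponential in $\#X$, so $\#X$ has all exponential moments.

Adding a point $x$ multiplies the density by $e^{-\phi(x)}$. This gives the Georgii--Nguyen--Zessin identity \cite{NZ}: for $F\ge0$,
\begin{equation}\label{GNZ}
\EG\int F(x,X)\,d\emp(x)=\int\nu(x)\,\EG\big[e^{-\phi(x)}F(x,X\cup\{x\})\big]\,dx .
\end{equation}
So the mean density $\rho=\EG\,\emp=\nu\,\EG e^{-\phi}$ is continuous, bounded and integrable. The mean potential is $u=\EG\phi=2\theta g*(\rho-\nu)$.

\begin{proposition}\label{P:GC}
We have $u\ge0$ and $\chi_\eps*u\le Cb$ everywhere. If $\gamma\le1$, then also $|\rho-\nu|\le Cb\,\nu$.
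\end{proposition}

The proof uses two lemmas, one for each tail of $\phi$.

\begin{lemma}\label{L:neg}
We have $u\ge0$, and $\log\EG e^{-\int\phi\pi}\le\beta\En(\pi)$ for every nonnegative $\pi\in L^1\cap L^\infty$. If $\gamma\le1$, then $\log\EG e^{-2\phi(y)}\le Cb$ for every $y$.
\end{lemma}

\begin{proof}
For $w\ge0$, tilt $\G_\nu$ by $e^{-\sum_{x\in X}w(x)}$. Let $\rho^w$ and $u^w=2\theta g*(\rho^w-\nu)$ be the new means of $\emp$ and $\phi$. The analogue of \eqref{GNZ} and Jensen's inequality give $\rho^w\ge\nu e^{-w-u^w}$. We claim that, for nonnegative $\sigma\in L^1\cap L^\infty$,
\begin{equation}\label{compare}
\sigma\ge\nu\big(1-e^{-(w-2\theta g*\sigma)}\big)\quad\Longrightarrow\quad u^w\ge-2\theta g*\sigma .
\end{equation}
Indeed, let $m=\nu-\sigma-\rho^w$. Where $g*m>0$, we have $u^w<-2\theta g*\sigma$, and therefore $m\le0$. So Lemma \ref{L:max} applies.

The choice $w=\sigma=0$ gives $u\ge0$. The choice $w_t=2\beta t\,g*\pi$, $\sigma=t\pi/N$ gives $u^{w_t}\ge-2\beta t\,g*\pi$. Hence
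\[
\log\EG e^{-\int\phi\pi}=-\int_0^1\!\!\int u^{w_t}\pi\,dx\,dt\le\beta\En(\pi).
\]

Finally let $\gamma\le1$, $r=\theta^{-1/(2s)}$ and $0\le t\le2$. Take
\[
w_t=2\beta t\,g(\cdot-y),\qquad\sigma=\Big(\frac2N\hk_{1/\theta}+\Lambda\min\{1,4\beta\kk_{1/\theta}\}\Big)(\cdot-y).
\]
Then $w_t-2\theta g*\sigma\le4\beta\kk_{1/\theta}(\cdot-y)$, so \eqref{compare} applies. By \eqref{kt} and \eqref{deltaint},
\[
g*\sigma(y)\le C\beta r^{4s-d}+C\int_{B_r}g\min\{1,\beta g\}\le C\delta.
\]
Thus $\log\EG e^{-2\phi(y)}=-\int_0^2u^{w_t}(y)\,dt\le Cb$.
\end{proof}

\begin{lemma}\label{L:pos}
For all $y$, $r>0$ and $\kappa\ge1$,
\[
\log\EG e^{\kappa\chi_r*\phi(y)}\le C\big(\kappa^2\beta r^{2s-d}+\kappa\theta r^{2s}\big).
\]
\end{lemma}

\begin{proof}
The function $\Phi(y)=\EG e^{\kappa\chi_r*\phi(y)}$ is continuous and tends to $1$ at infinity. We may therefore assume that it attains its maximum, at $y$. By convexity of the exponential,
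\[
0\le\Phi(y)-\hk_t*\Phi(y)\le2\theta\kappa\,\EG\big[e^{\kappa\chi_r*\phi(y)}\,\kk_t*\chi_r*(\emp-\nu)(y)\big].
\]
Divide by $t$, let $t\to0$, and apply \eqref{GNZ}. Adding a point raises $\chi_r*\phi$ by at most $C\beta r^{2s-d}$, so
\begin{equation}\label{atmax}
\chi_r*\nu(y)\,\Phi(y)\le e^{C\kappa\beta r^{2s-d}}\int\chi_r(y-x)\nu(x)\,\EG e^{\kappa\chi_r*\phi(y)-\phi(x)}\,dx .
\end{equation}

Now let $t=r^{2s}$ and $|x-y|\le r$. By \eqref{heat}, there is a constant $a\in(0,1/2]$ such that
\[
\pi=\hk_t(x-\cdot)-a\chi_r(y-\cdot)\ge0,
\]
and $\En(\pi)\le Cr^{2s-d}$. Moreover,
\[
\phi(x)=\hk_t*\phi(x)+2\theta\kk_t*(\emp-\nu)(x)\ge a\chi_r*\phi(y)+\int\phi\pi-2\Lambda\theta r^{2s}.
\]
H\"older's inequality and Lemma \ref{L:neg} then give
\[
\EG e^{\kappa\chi_r*\phi(y)-\phi(x)}\le e^{2\Lambda\theta r^{2s}}\,\Phi(y)^{1-a/\kappa}\,e^{(\kappa/a)\beta\En(\pi)}.
\]
Insert this in \eqref{atmax}. The factor $\chi_r*\nu(y)>0$ cancels, and we get $\frac a\kappa\log\Phi(y)\le C(\kappa\beta r^{2s-d}+\theta r^{2s})$.
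\end{proof}

\begin{proof}[Proof of Proposition \ref{P:GC}]
Lemma \ref{L:pos} with $r=\eps$ and $\kappa=1$ gives $\chi_\eps*u\le C\gamma$. This is enough if $\gamma\ge1$, since then $b=\gamma$.

Assume $\gamma\le1$, so that $b\le1$. It suffices to show that $u\le Cb$, because $e^{-u}\le\rho/\nu\le e^{Cb}$ by Jensen's inequality and Lemma \ref{L:neg}.

\step1 The potential at the screening length.

Let $t=1/\theta=r^{2s}$, $\bar\phi=\hk_t*\phi$ and $\kappa=Nr^d\ge1$. Then $1/\kappa=\beta r^{2s-d}\le Cb$ by \eqref{deltaint}. Lemma \ref{L:neg} gives $\EG e^{-\kappa\bar\phi(x)}\le e^{C\kappa}$.

By \eqref{heat}, $\pi=A\hk_t*\chi_r-\hk_t\ge0$ for some constant $A\ge1$. We have $\bar\phi=A\hk_t*\chi_r*\phi-\pi*\phi$. The Cauchy--Schwarz and Jensen inequalities, with the two lemmas, give $\EG e^{\kappa\bar\phi(x)}\le e^{C\kappa}$.

Since $\phi\ge\bar\phi-2\Lambda$, these two exponential bounds imply that, for a large constant $C_1$ and all $x$,
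\begin{equation}\label{tails}
\EG(\bar\phi(x)-C_1)_++\EG\big[e^{-\phi(x)}\one_{\phi(x)<-C_1}\big]\le C/\kappa\le Cb .
\end{equation}

\step2 The maximum of $u$.

We may assume that $u$ has a positive maximum, at $y$. Let $Y=\phi(y)$. We have
\[
0\le\lim_{\tau\to0}\tau^{-1}(u-\hk_\tau*u)(y)=2\theta(\rho-\nu)(y),
\]
so $\EG e^{-Y}\ge1$. With Lemma \ref{L:neg}, this gives $\EG(1-e^{-Y})^2\le Cb$, and hence $\G_\nu(Y>1)\le Cb$. Therefore
\[
u(y)\le\EG[Y+e^{-Y}-1]\le C\,\EG(1-e^{-Y})^2+\EG[Y\one_{Y>2}]\le Cb+\EG[Y\one_{Y>2}].
\]
Now $Y\le\bar\phi(y)+2\theta\kk_t*\emp(y)$. By \eqref{tails}, the first term contributes at most $Cb$ to $\EG[Y\one_{Y>2}]$. By \eqref{GNZ}, the second contributes
\[
2\theta\int\kk_t(y-x)\nu(x)\,\EG\big[e^{-\phi(x)}\one_{Y+2\beta g(y-x)>2}\big]\,dx .
\]
Where $2\beta g(y-x)\le1$, the expectation is at most $e^{C_1}\G_\nu(Y>1)+Cb\le Cb$, and $\theta\int\kk_t=1$. Elsewhere the expectation is at most $C$, and $\theta\int_{\{2\beta g>1\}}\kk_t\le Cb$ by \eqref{deltaint}. So $u(y)\le Cb$.
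\end{proof}

\section{Bound on the Laplace transform}\label{S:laplace}

We prove Theorem \ref{T:MT} first for the grand-canonical gas. We then condition on the number of points, using that $\Pb=\G_\mu(\,\cdot\mid\#X=N)$ by \eqref{split}.

\begin{lemma}\label{L:GClaplace}
Let $\mu'=(1-\tau)\mu$ with $0\le\tau\le1/2$. Write $\EG'$ for the expectation under $\G_{\mu'}$, and $\Fl'[f]=\int f\,d(\emp-\mu')$. Under the hypotheses of item 1 or item 2 of Theorem \ref{T:MT}, with $1$ in place of $1/2$, the quantity $\log\EG'e^{N\theta\Fl'[f]}$ is at most
\[
CN\theta\big(\|f\|_\theta^2+\delta[Lf]\big)\qquad\text{or}\qquad CN\theta^2\int(f^2+\delta|f|)\,d\mu,
\]
respectively.
\end{lemma}

\begin{proof}
For $0\le t\le1$, let $\nu_t$ solve \eqref{tilt} with $tf$ in place of $f$. By Lemma \ref{L:thermal}, $\nu_t\le C$, and $\nu_t\le e^2\mu'$ in the second case. Comparing the effect of adding a point shows that the tilt of $\G_{\mu'}$ by $e^{tN\theta\Fl'[f]}$ is $\G_{\nu_t}$. If $\rho_t$ and $u_t$ are its mean density and potential, then
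\[
\log\EG'e^{N\theta\Fl'[f]}=N\theta\int_0^1\Big(\int f(\nu_t-\mu')+\int f(\rho_t-\nu_t)\Big)dt .
\]
By Proposition \ref{P:GC}, the second inner integral is at most $Cb\int|f|\,d\mu$ in the second case. In the first case it is
\[
\frac1{2\theta}\int u_t\,Lf\le\frac1{2\theta}\int(\chi_\eps*u_t)(x)\sup_{B(x,\eps)}|Lf|\,dx\le C\delta[Lf].
\]

For the first inner integral, multiply the logarithm of \eqref{tilt} by $m=\nu_t-\mu'$. This gives
\[
t\int fm=2\En(m)+\frac1\theta\int m\log\frac{\nu_t}{\mu'}\ge2\En(m)+\frac1\theta\int\frac{m^2}{\max\{\nu_t,\mu'\}} .
\]
The right side is at least $c\int|\widehat m|^2(|\xi|^{-2s}+\theta^{-1})$. In the second case it is also at least $c\theta^{-1}\int m^2/\mu$. By Cauchy--Schwarz, $\int fm$ is at most $C\|f\|_\theta^2$ or $C\theta\int f^2d\mu$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MT}]
Write $\G$ and $\EG$ for $\G_\mu$ and its expectation. Set
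\[
\varkappa=1+N\theta\delta^2,\qquad\tau_0=\delta+(N\theta)^{-1/2},\qquad M=\lfloor\sqrt{N/\theta}\rfloor,\qquad A_n(f)=\EG\big[e^{N\theta\Fl[f]}\one_{\#X=n}\big].
\]
We must bound $A_N(f)/A_N(0)$. Note that $N\theta\tau_0^2\asymp\varkappa$.

\step1 Two fluctuations.

Lemma \ref{L:GClaplace}, applied to $\pm4(N\theta)^{-1/2}h^\mu$, gives
\begin{equation}\label{hmu}
\log\EG'e^{4\sqrt{N\theta}|\Fl'[h^\mu]|}\le C(1+\sqrt{N\theta}\,\delta),\qquad\text{hence}\qquad\EG'|\Fl'[h^\mu]|\le C\tau_0 .
\end{equation}
We claim that also $\EG'|\Fl'[1]|\le C\tau_0$. Take a cutoff $\zeta\in C_c^2$ equal to $1$ on $B^*$. The function $\zeta$ is treated like $h^\mu$. If $\gamma\le1$, the same argument works for $1-\zeta$, by the second bound of the lemma and \eqref{decay}. If $\gamma\ge1$, we use that the mean density is at most $\omega$ by \eqref{GNZ}, so that $\EG'|\Fl'[1-\zeta]|\le Ce^{-2\theta}\le C/\theta\le C\delta$.

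\step2 Inserting particles.

Add $m$ independent points of law $\mu$ to a configuration $X$. On average, $N\theta\En^{\ne}(\emp-\mu)$ increases by $2m\theta\Fl[h^\mu](X)+\beta m(m-1)\En(\mu)$. Jensen's inequality over the new points therefore gives
\begin{equation}\label{insert}
A_{n+m}\Big(f+\frac{2m}Nh^\mu\Big)\ge\frac{N^mn!}{(n+m)!}\,e^{m\theta\int f\,d\mu}A_n(f).
\end{equation}

\step3 The numerator.

Sum \eqref{insert} over $0\le m\le M$, with $n=N$. The combinatorial factor is at least $e^{-1}$, and $m\theta\le\sqrt{N\theta}$. So
\[
(M+1)A_N(f)\le e^{1+\sqrt{N\theta}|\int f\,d\mu|}\,\EG\big[e^{N\theta\Fl[f]}e^{2\sqrt{N\theta}|\Fl[h^\mu]|}\big].
\]
By Cauchy--Schwarz and \eqref{hmu},
\begin{equation}\label{numer}
\log\big((M+1)A_N(f)\big)\le\tfrac12\log\EG e^{2N\theta\Fl[f]}+N\theta\Big(\int f\,d\mu\Big)^2+C\varkappa .
\end{equation}

\step4 The denominator.

Let $\tau=A\tau_0$, where $A$ is a large constant. Then $\tau\le1/2$ for $N\ge N_0$. By Step 1, the event
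\[
S=\{|\Fl'[1]|\le\tau/2,\ |\Fl'[h^\mu]|\le\tau\}
\]
has $\G_{\mu'}(S)\ge1/2$.

The law $\G_{\mu'}$ is the tilt of $\G$ by $e^{N\theta\Fl[f_*]}$, where $f_*=\theta^{-1}\log(1-\tau)-2\tau h^\mu$. On $S$ we have $|\Fl[f_*]|\le C\tau^2$. Jensen's inequality and Step 1 give $\EG e^{N\theta\Fl[f_*]}\ge e^{-C\varkappa}$. Hence $\G(S)\ge e^{-C\varkappa}$.

On $S$, the number $N-\#X$ lies in $[N\tau/2,3N\tau/2]$. Also $N\tau+1\le C(M+1)\varkappa$. So some integer $m$ in this interval satisfies
\[
\G(S,\ \#X=N-m)\ge e^{-C\varkappa}/(M+1).
\]
Apply \eqref{insert} with $n=N-m$ and $f=-\frac{2m}Nh^\mu$. Since $|\Fl[h^\mu]|\le C\tau$ on $S$, we obtain $(M+1)A_N(0)\ge e^{-C\varkappa}$.

Combine this with \eqref{numer} and Lemma \ref{L:GClaplace}. It remains to note that $(\int f\,d\mu)^2$ is at most $\int f^2d\mu$, and at most $C\|f\|_\theta^2$ by Plancherel's theorem.
\end{proof}

\section{Proof of concentration inequalities}\label{S:conc}

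We use compactly supported orthonormal $C^2$ wavelets \cite{Me}. They are $\psi_{\ell k}=\psi^{(i)}(\cdot/\ell-j)$ with $k=(i,j)$ and $j\in\mathbf Z^d$, and the scaling function is included when $\ell=1$. For a unit lattice cube $Q$, let $I_\ell$ be the set of $k$ with $\ell j\in Q$. It has at most $2^d\ell^{-d}$ elements, and these wavelets are supported in a fixed dilate $\widetilde Q$ of $Q$.

If $\|f\|_{C^{0,\alpha}}\le1$, then $f=\sum f_{\ell k}\psi_{\ell k}$, with
\begin{equation}\label{coef}
|f_{\ell k}|\le C\min\{\ell^\alpha,\|f\|_\infty\},\qquad\text{and}\qquad\sum_\ell\ell^{d-2}\sum_{k\in I_\ell}f_{\ell k}^2\le C\quad\text{if }\alpha=1.
\end{equation}
For a signed measure $\xi$, let $\xi_{\ell k}=\int\psi_{\ell k}\,d\xi$, and define
\[
D_Q(\xi)=\sup_{\|f\|_{C^{0,\alpha}}\le1}\sum_\ell\sum_{k\in I_\ell}f_{\ell k}\xi_{\ell k},\qquad
\mathcal K_{\ell,a}=\Big\{z\in[-1,1]^{I_\ell}:\ell^d\sum_kz_k^2\le a^2\Big\}.
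\]

\begin{lemma}\label{L:sum}
Let $n,\vartheta\ge1$, $p\ge2$, $B_\ell\ge0$ and $\lambda_\ell=\min\{\ell^{-2s},\vartheta\}$. Let $\xi$ be random, with $\||\xi|(\widetilde Q)\|_p\le C$. Assume that for all $\ell\ge n^{-1/d}$, $0<a\le1$, $z\in\mathcal K_{\ell,a}$ and $0<t\le c/\lambda_\ell$,
\[
\log\E\exp\Big(n\vartheta t\sum_kz_k\xi_{\ell k}\Big)\le Cn\vartheta(t^2a^2\lambda_\ell+taB_\ell)+Cp .
\]
Then
\[
\|D_Q(\xi)\|_p\le C\Big(\m_\alpha(n,\vartheta)+\sqrt{p/(n\vartheta)}+\sum_{\ell\ge n^{-1/d}}\ell^\alpha B_\ell\Big).
\]
If the supremum defining $D_Q$ is restricted to $\|f\|_\infty\le r^\alpha$, where $r\ge\vartheta^{-1/(2s)}$, then $\ell^\alpha$ may be replaced by $\min\{\ell,r\}^\alpha$ in the last sum.
\end{lemma}

\begin{proof}
Let
\[
Y_{\ell,a}=\sup_{z\in\mathcal K_{\ell,a}}\sum_kz_k\xi_{\ell k},\qquad x_\ell^2=\frac{\lambda_\ell(\ell^{-d}+p)}{n\vartheta}.
\]
The symmetric convex body $\mathcal K_{\ell,a}$ has a $1/2$-net, in its own norm, with at most $5^{\#I_\ell}$ points. The supremum is at most twice the maximum over this net. Sum the hypothesis over the net, with $t\lambda_\ell=\min\{c,x_\ell/a\}$, and apply \eqref{mom}. Since also $\|Y_{\ell,a}\|_p\le C$, we get
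\begin{equation}\label{level}
\|Y_{\ell,a}\|_p\le C\big(aB_\ell+ax_\ell+\min\{x_\ell^2,1\}\big).
\end{equation}

By \eqref{coef}, the scale $\ell$ contributes at most $C\min\{\ell^\alpha,\|f\|_\infty\}Y_{\ell,1}$ to $D_Q$. The scales below $n^{-1/d}$ contribute at most $Cn^{-\alpha/d}$ in $L^p$. For the others, we use \eqref{level} with $a=1$, together with
\[
\ell^\alpha x_\ell\le n^{-1/2}\ell^{\alpha-d/2}\min\{1,\vartheta^{-1/2}\ell^{-s}\}+\ell^{\alpha-s}\sqrt{p/(n\vartheta)} .
\]
Since $\alpha>s$, summing proves the lemma, except when $d=2$ and $\alpha=1$.

In that case, let $r_0=\vartheta^{-1/(2s)}$ and $J=\log(e+r_0\sqrt n)$, so that $\m_1(n,\vartheta)\asymp\sqrt{J/n}$. The argument above handles $\ell\ge r_0/J$, where the first terms sum to at most $Cn^{-1/2}(1+\log J)$.

At most $CJ$ scales $n^{-1/2}\le\ell<r_0/J$ remain. By \eqref{coef}, $(f_{\ell k})_k\in C\ell\,\mathcal K_{\ell,a_\ell}$ with $\sum a_\ell^2\le C$. With $a=J^{-1/2}$, these scales contribute at most
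\[
C\sum_\ell(1+a_\ell/a)\,\ell Y_{\ell,a}\le C\sqrt J\Big(\sum_\ell\ell^2Y_{\ell,a}^2\Big)^{1/2}.
\]
By \eqref{level},
\[
\ell\|Y_{\ell,a}\|_p\le C\big(a\ell B_\ell+an^{-1/2}+(\ell n)^{-1}+\ell\sqrt{p/n}\big).
\]
Minkowski's inequality bounds the total in $L^p$ by $C(\sum\ell B_\ell+\sqrt{J/n}+r_0\sqrt{p/n})$. Finally, $r_0\le\vartheta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
We show that
\begin{equation}\label{goal}
\|D_\alpha\|_p\le C\eta,\qquad\text{where }\eta=R_\alpha+\sqrt{p/(N\theta)},\quad p\ge2\varkappa .
\end{equation}
Since $\sqrt{\varkappa/(N\theta)}\le CR_\alpha$, the bound then holds for all $p\ge1$. Markov's inequality with $p=\max\{1,cN\theta r^2\}$ gives the theorem. As $D_\alpha\le2$, we may assume that $\eta\le1$ and $N\ge N_0$.

Write $D_Q=D_Q(\emp_N-\mu)$, and call $Q$ \emph{far} if $\widetilde Q$ does not meet $B^*$. A fixed cutoff splits each test function into a part supported in a fixed ball and a part whose expansion involves only far cubes.

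\step1 Functions supported in a fixed ball.

Let $F=t\sum_kz_k\psi_{\ell k}$, with $z\in\mathcal K_{\ell,a}$ and $\ell\ge\eps$. Scaling gives
\[
|L\psi_{\ell k}(x)|\le C\ell^{-2s}(1+|x/\ell-j|)^{-d-2s}.
\]
Also $\|F\|_{L^2}+\ell\|\nabla F\|_{L^2}\le Cta$. Hence
\[
\|F\|_\infty\le Ct,\qquad\|LF\|_\infty\le Ct\ell^{-2s},\qquad[LF]\le Cta\ell^{-2s},\qquad\|F\|_\theta^2\le Ct^2a^2\min\{\ell^{-2s},\theta\}.
\]
By item 1 of Theorem \ref{T:MT}, Lemma \ref{L:sum} applies on every cube, with $(n,\vartheta)=(N,\theta)$ and $B_\ell=\delta\ell^{-2s}$.

The sum $\sum_{\ell\ge\eps}\delta\ell^{\alpha-2s}$ is at most $C\delta$ if $\alpha>2s$, at most $C\eps^\alpha$ if $\alpha<2s$, and at most $C\delta\log N$ if $\alpha=2s$. So $\|D_Q\|_p\le C\eta$ unless $\alpha=2s=1$. Only boundedly many cubes are involved. The case $\alpha=2s=1$ is Proposition \ref{P:half} in Appendix A.

\step2 Far cubes.

Let $\omega_Q=\sup_{\widetilde Q}\omega$. By \eqref{decay}, $\sum_{Q\text{ far}}\theta\sqrt{\omega_Q}\le C$. For any Borel set $E$, item 1 of Lemma \ref{L:thermal} and successive conditioning give $\E e^{N\theta\,\emp_N(E)}\le\exp(N\int_E\omega)$. Hence
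\begin{equation}\label{mass}
\|\emp_N(E)\|_p\le C\theta^{-1}\Big(\int_E\omega+\frac pN\Big).
\end{equation}

Consider first the far cubes with $\omega_Q<\theta\eta^2$, and let $E$ be the union of their dilates. Then $\int_E\omega\le C\eta\sum\sqrt{\theta\omega_Q}\le C\eta$. The sum of $D_Q$ over these cubes is at most $C(\emp_N+\mu)(E)$, whose $L^p$ norm is at most $C\eta$ by \eqref{mass}.

Now let $Q$ be far, with $\omega_Q\ge\theta\eta^2$. Then $e^{-2\theta}\ge\omega_Q\ge p/N$. So $\theta\le\log N$, and thus $\gamma\le1$. Apply item 2 of Theorem \ref{T:MT} to $F/\theta$. Together with \eqref{mass}, it gives the hypotheses of Lemma \ref{L:sum} for
\[
\xi=(\emp_N-\mu)/\omega_Q,\qquad n=N\omega_Q,\qquad\vartheta=1,\qquad B_\ell=\theta\delta .
\]
The definition of $\m_\alpha$ shows that
\[
\omega_Q\m_\alpha(N\omega_Q,1)\le C\sqrt{\omega_Q}\,\m_\alpha(N,1)\le C\sqrt{\theta\omega_Q}\,\m_\alpha(N,\theta).
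\]
Therefore $\|D_Q\|_p\le C\theta\sqrt{\omega_Q}\,\eta$. Summing over $Q$ proves \eqref{goal}.
\end{proof}

\begin{remark}\label{R:far}
Take $p=2\varkappa$ in Step 2, and use $\E D_Q\le C\omega_Q$ for cubes of the first kind. Then $\E D_Q\le C\theta\sqrt{\omega_Q}R_\alpha$ for every far cube. By \eqref{decay}, this remains summable against any polynomial weight.

So if $f$ vanishes on $B_\varrho$ and $\|f\|_{C^{0,\alpha}(B(x,1))}\le C(1+|x|)^C$ for all $x$, then $\E|\Fl[f]|\le o(1)R_\alpha$ as $\varrho\to\infty$, uniformly in $N$ and $\theta$. For the same reason, $\E W_1(\emp_N,\mu_\theta)\le CR_1$ for the Wasserstein distance.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C:transport}]
Fix $N$ and let $\beta\to\infty$. Then $\mu_\theta\to\mu_\infty$ weakly, and hence in $C^{0,\alpha}_*$. Suppose that $\mathcal H_N(X_N)<\infty$, and that the left side exceeds $CN^{-\min\{\alpha,2s\}/d}+r$. Let $U$ be a small ball around $X_N$. For large $\beta$, Theorem \ref{T:upper} and \eqref{lowT} give $\Pb(U)\le e^{-cN^2\beta r^2}$. On the other hand,
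\[
\log\Pb(U)\ge-\beta\big(\sup\nolimits_U\mathcal H_N-\min\mathcal H_N\big)-O(1).
\]
Letting $\beta\to\infty$ and then shrinking $U$, we get $cN^2r^2\le\mathcal H_N(X_N)-\min\mathcal H_N$.
\end{proof}

\section{Lower bound for the distance}\label{S:lower}

\begin{proof}[Proof of Theorem \ref{T:lower}]
By \eqref{goal} and the Paley--Zygmund inequality, it suffices to show that $\E D_\alpha\ge cR_\alpha$. Steps 1--3 treat the case $\delta\le\m_\alpha$, and Step 4 treats the case $\delta>\m_\alpha$.

\step1 Atoms.

As in \cite[Proposition 3.5]{GP}, test against $((c\eps)^\alpha-{\rm dist}(\cdot,X_N)^\alpha)_+$. Since $\mu\le C$, this gives $D_\alpha\ge c\eps^\alpha$ for every configuration. That settles the case $\alpha<d/2$, and lets us assume that $N$ is large.

\step2 The case $d=1$, $\alpha=1$.

Let $F=\Fl[\arctan]$ and $T=\theta\sum_iV'(x_i)$. The interaction is invariant under translation of all particles. Integrating by parts in that direction, and using Lemma \ref{L:thermal} and \eqref{decay}, we get
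\[
\E[FT]=\E\int\frac{d\,\emp_N}{1+x^2}\ge c,\qquad\E T^2=\theta\sum_i\E V''(x_i)\le CN\theta .
\]
So $\|F\|_2\ge c(N\theta)^{-1/2}$. With Step 1, this gives $\|D_1\|_2\ge c\m_1$. Since $\|D_1\|_4\le CR_1\le C\m_1$, H\"older's inequality gives $\E D_1\ge\|D_1\|_2^3/\|D_1\|_4^2\ge c\m_1$.

\step3 The case $d=2$, $\alpha=1$.

By Step 1, we may assume that $\gamma$ is small. Write $g=\kk_t+g*\hk_t$ with $t=\eps^{2s}$. The first kernel is nonnegative and the second is positive definite, so ${\rm F}_N\ge-C\eps^{2s}$. Also $K\ge1$ by Jensen's inequality. Thus $\Pb\le e^{CN\gamma}\mu^{\otimes N}$. If $\Pi$ is the Poisson process of intensity $N\mu$, it follows that
\begin{equation}\label{domin}
\Pb\le C\sqrt N\,e^{CN\gamma}\,\Pi .
\end{equation}

Let $r=\eps/\sqrt{A\gamma}$, with $A$ a large constant, and let $J=\log(r/\eps)\asymp\log(1/\gamma)$. Fix a nonzero $\psi_0\in C_c^\infty(\{1/2<|x|<1\})$, and put
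\[
\psi=\sum_{\eps\le\ell\le r}\ell^{-1}\psi_0(\cdot/\ell),\qquad T=\psi*(\emp_N-\mu).
\]
Then $\int\psi^2\asymp J$ and $\int\psi^4\le CN$.

Under $\Pi$, the variable $T(x)$ is centered, with variance $\psi^2*\mu(x)/N\le CJ/N$ and fourth moment at most $C(J/N)^2$. Since $\mu$ is uniformly bounded and tight, the variance is at least $cJ/N$ on a subset of a fixed ball with measure at least $c$. On that subset, $\Pi(|T(x)|\ge c\sqrt{J/N})\ge c$.

Under $\Pi$, the values of $T$ on a translate of $2r\mathbf Z^2$ are independent. A fraction at least $c$ of the translates meet the subset in at least $cr^{-2}$ points. For such a translate, $|T|\ge c\sqrt{J/N}$ at $cr^{-2}$ or more of its points, except on an event of $\Pi$-probability at most $e^{-cr^{-2}}=e^{-cAN\gamma}$. These constants do not depend on $A$, and $N\gamma\ge N^{1-s}$. By \eqref{domin}, the exceptional event has $\Pb$-probability at most $1/2$ if $A$ is large. Averaging over the translates gives
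\[
\E\,\big|\{x:|T(x)|\ge c\sqrt{J/N}\}\big|\ge c .
\]

On the other hand, the Hahn--Banach theorem gives $\emp_N-\mu=\xi_0+{\rm div}\,\xi_1$, where $\xi_0$ and $\xi_1$ are measures of total variation at most $CD_1$. We have $\|\psi\|_{L^1}\le C$. The kernel $\nabla\psi$ is a dyadic sum of smooth bumps of mean zero, so it is a Calder\'on--Zygmund kernel with uniform constants. The weak $(1,1)$ inequality \cite[Chapter II]{St} gives $|\{|T|\ge t\}|\le CD_1/t$. Hence $\E D_1\ge c\sqrt{J/N}\ge c\m_1$.

\step4 The correlation term.

Let $\delta>\m_\alpha$, which forces $s<1/2$. The relative entropy of $\Pb$ with respect to $\mu^{\otimes N}$ equals $-N\theta\E{\rm F}_N-\log K$, and it is nonnegative. Proposition \ref{P:K} in Appendix B therefore gives $\E{\rm F}_N\le-c\delta$.

Next, dilate the variables in $Z_{N,\beta}$, and dilate $\mu$ in $\En_V^\theta$. Differentiating in the dilation factor gives
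\[
\E\Big[\int x\cdot\nabla V\,d\emp_N-(d-2s)\En^{\ne}(\emp_N)\Big]=\frac d\theta=\int x\cdot\nabla V\,d\mu-(d-2s)\En(\mu).
\]
Since $\En^{\ne}(\emp_N)-\En(\mu)={\rm F}_N+2\Fl[h^\mu]$, subtracting yields
\begin{equation}\label{virial}
\E\,\Fl[f_0]=(d-2s)\E{\rm F}_N\le-c\delta,\qquad f_0=x\cdot\nabla V-2(d-2s)h^\mu .
\end{equation}

We check that $h^\mu$ is Lipschitz, uniformly in $\theta$. For $|v|\le1$, let $m=2(\mu(\cdot+v)-\mu)$ and $w=g*m$. By \eqref{split},
\[
m(x)\le-2\theta\mu(x+v)\big(V(x+v)-V(x)+w(x)\big).
\]
Let $A$ bound $|\nabla V|$ on a large fixed ball. On $\{w>A|v|\}$, this inequality and \eqref{decay} give $m\le|v|\sigma$, where $\sigma=C(1+|x|)^{-d-1}$. Lemma \ref{L:max}, applied to $m-|v|\sigma$, gives $w\le C|v|$, as required.

Now split $f_0$ with a cutoff outside $B_\varrho$. By \eqref{virial} and Remark \ref{R:far},
\[
c\delta\le C_\varrho\,\E D_\alpha+o(1)R_\alpha\qquad\text{as }\varrho\to\infty .
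\]
Since $R_\alpha\le2\delta$, a large fixed $\varrho$ gives $\E D_\alpha\ge c\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:question}]
By the definition of $R_1$, the three cases are exactly those in which $N^{1/d}R_1$ is bounded. In each of them, $N\theta\eps^2$ grows at least like a power of $N$. So Theorem \ref{T:upper} with $r=\eps$ and the Borel--Cantelli lemma apply. Otherwise $N^{1/d}R_1\to\infty$ along a subsequence. By Theorem \ref{T:lower}, the event $D_1\ge cR_1$ occurs infinitely often along it with probability at least $c$.
\end{proof}

\section{Appendix A: the case $\alpha=2s=1$}

Here $d\ge2$, and summing over scales would lose a logarithm. We avoid this by estimating the potential directly. We keep the notation of \eqref{goal}, with $\eps\le\eta\le1$.

\begin{proposition}\label{P:half}
Let $s=1/2$ and $\alpha=1$. The supremum of $\Fl[f]$, over $f$ supported in a fixed ball with $\|f\|_{C^{0,1}}\le1$, has $L^p$ norm at most $C\eta$.
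\end{proposition}

\begin{proof}
Let $r=\max\{\eps,1/\theta\}$. The function $f-\chi_r*f$ is Lipschitz and bounded by $r$. It is handled by the last sentence of Lemma \ref{L:sum}, because
\[
\sum_{\ell\ge\eps}\min\{\ell,r\}\delta\ell^{-1}\le C\delta\log(2r/\eps)\le C\eps .
\]

It remains to bound $\Fl[\chi_r*f]=\int h\,Lf$, where $h=\chi_r*g*(\emp_N-\mu)$. By \cite[Theorem 2.1]{DK}, $L$ is bounded from $W^{1,q}$ to $L^q$ for $1<q<\infty$. Away from the support of $f$, we have $|Lf(x)|\le C|x|^{-d-1}$. We take $q=4d$, with conjugate exponent $q'$. It then suffices to prove that $\big\|\|h\|_{L^{q'}(Q)}\big\|_p\le C\eta$, uniformly over unit cubes $Q$.

\step1 Sampling.

Let $\eps\le v\le1$ and $\lambda=c_0/\eps$, where $c_0$ is a small constant. Choose a $d$-th power $k\asymp N\theta\eps v$, which is possible since $N\theta\eps v\ge1$. Let $y_1,\dots,y_k$ be the points in $Q$ of a translate of $k^{-1/d}\mathbf Z^d$. For $S\subset\{1,\dots,k\}$ and any choice of signs, let
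\[
F=\frac\lambda{N\theta}\sum_{i\in S}\pm\,g*\chi_r(\cdot-y_i).
\]
We have
\[
\sum_i\chi_r(x-y_i)\le C(r^{-d}+k),\qquad\sum_ig*\chi_r(x-y_i)\le C(r^{1-d}+k),
\]
and also $r^{-d}\le N\theta\eps$ and $r^{1-d}\le N\theta\eps^2$. Therefore $\|F\|_\infty+\|LF\|_\infty\le Cc_0\le1/2$. Since $\|F\|_\theta^2\le C\En(LF)$ and $\delta\le\eps$, we also get
\[
N\theta\big(\|F\|_\theta^2+\delta[LF]\big)\le C\lambda v\,\#S .
\]
Apply Theorem \ref{T:MT} and sum over $S$ and the signs. For $t\ge C_1v$, with $C_1$ a large constant, we get
\[
\E\exp\Big(\lambda\sum_i(|h(y_i)|-t)_+\Big)\le e^{C\varkappa}(1+2e^{-\lambda t/2})^k .
\]
Let $H(t)=\int_Q(|h|-t)_+$. Averaging over the translate, by Jensen's inequality, and using \eqref{mom}, we obtain
\begin{equation}\label{excess}
\|H(t)\|_p\le C\big(\eta^2/v+\eps e^{-ct/\eps}\big).
\end{equation}

\step2 Summing over levels.

Let $t_i=C_12^i\eta$ for $i\ge0$. We claim that $\|H(t_i)\|_p\le C2^{-i/(2d)}\eta$. If $v=2^{i/(2d)}\eta\le1$, this follows from \eqref{excess}. Otherwise $t_i\ge2^{i(1-1/(2d))}$. The function $h$ is bounded in weak $L^{d/(d-1)}$, because $g$ lies in that space. So in this case
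\[
H(t_i)\le Ct_i^{-1/(d-1)}\le C2^{-i/d}\le C2^{-i/(2d)}\eta .
\]

Finally, $|h|\le t_0+\sum_i\min\{(|h|-t_i)_+,t_i\}$. Hence
\[
\big\|\|h\|_{L^{q'}(Q)}\big\|_p\le t_0+\sum_it_i^{1/q}\|H(t_i)\|_p^{1/q'}\le C\eta\sum_i2^{i/q-i/(2dq')}\le C\eta .\qedhere
\]
\end{proof}

\section{Appendix B: the next-order partition function}

\begin{proposition}\label{P:K}
If $s<1/2$ and $N\ge N_0$, then $\log K\ge cN\theta\delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} A trial law.

Start from finitely many disjoint sets of positive mass, called roots. Cut each root $A$, by a hyperplane orthogonal to the first axis, into two parts $A^\pm$ of equal $\mu$-mass. The parts may be cut again in the same way, for finitely many generations. For each set $A$ that is cut, let $\mu_A$ be $\mu$ conditioned on $A$, and write
\[
\mu_{A^\pm}=\mu_A\pm\pi_A,\qquad\lambda_A=\beta\En(\pi_A).
\]

Assign the $N$ particles independently to the roots or to their complement, according to $\mu$. Then proceed one generation at a time, independently in each set $A$ that is cut. Send its $n_A$ particles to $A^\pm$ according to signs whose law is proportional to $e^{-\lambda_A(S_A^2-n_A)}$, where $S_A$ is the sum of the signs. At the end, place each particle independently, according to $\mu$ conditioned on its set. The law of the signs is invariant under a global flip, so $n_A$ has mean $N\mu(A)$.

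Consider $N\theta{\rm F}_N$, averaged over independent positions in the current sets. Initially its mean is $-\theta\En(\mu)\le0$. Each generation changes it by $\sum_A\lambda_A(S_A^2-n_A)$, plus terms containing one sign or two signs from different sets. The latter have conditional mean zero. The Gibbs variational principle and the chain rule for entropy now give
\[
\log K\ge\sum_A\big\langle\Gamma(\lambda_A,n_A)\big\rangle,\qquad\Gamma(\lambda,n)=\log\Big(2^{-n}\sum_{\text{signs}}e^{-\lambda(S^2-n)}\Big),
\]
where $\langle\cdot\rangle$ is the mean under the trial law.

For $n\ge2$ uniform signs, $Y=S^2-n$ is centered, with second moment $2n(n-1)$ and fourth moment at most $Cn^4$. So $Y\le-cn$ with probability at least $c$. Since $e^{-x}-1+x\ge0$, it follows that
\begin{equation}\label{Psi}
\log K\ge c\sum_A\big\langle\Psi(\lambda_A(n_A-1)_+)\big\rangle,\qquad\Psi(t)=\frac{t^2}{1+t}.
\end{equation}

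\step2 Choice of the sets.

Suppose that $A$ lies in a cube of side $r$ and that $\mu(A)\ge cr^d$. Test $\pi_A$ against the signed distance to the cutting hyperplane, cut off at scale $r$. The pairing is at least $cr$, because $\mu_A\le Cr^{-d}$. The squared $\dot H^s$ seminorm of the test function is at most $Cr^{d+2-2s}$. So $\lambda_A\ge c\beta r^{2s-d}$.

Since $\mu$ is uniformly bounded and tight, for each $r\le1$ there are at least $cr^{-d}$ disjoint cubes of side $r$ and mass at least $cr^d$. In the first three cases below, we take these cubes as roots and cut them once, so that $n_A$ is binomial. Let $\gamma_0$ be a small constant.

\begin{itemize}
\item If $\gamma\ge\gamma_0$, take $r=\eps$. Then $n_A\ge2$ with probability at least $c$, and \eqref{Psi} gives $cN\gamma\ge cN\theta\delta$.
\item If $\gamma<\gamma_0$ and $4s<d$, take $r=\beta^{1/(d-2s)}\le\eps$. Then $\lambda_A\ge c$, and $n_A\ge2$ with probability at least $c(Nr^d)^2$. We get $cN^2r^d=cN\theta\delta$.
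\item If $\gamma<\gamma_0$ and $4s>d$, take $r=\theta^{-1/(2s)}\ge\eps$. Then $\lambda_A(n_A-1)\ge c$ with probability at least $c$. We get $cr^{-d}=cN\theta\delta$.
\end{itemize}

Since $s<1/2$, the only remaining case is $d=1$, $s=1/4$, $\gamma<\gamma_0$. Take the single root $\R$, and cut every set in every generation, down to mass $1/N$. Let $2/N\le\ell\le\min\{\theta^{-2},1/8\}$ be dyadic. By tightness, at least $c/\ell$ of the intervals of mass $\ell$ have length at most $C\ell$. Since $\Psi$ is convex and increasing, each of them contributes at least $c\Psi(c\theta\sqrt\ell)\ge c\theta^2\ell$ to \eqref{Psi}. There are at least $c\log(1/\gamma)$ such values of $\ell$. So $\log K\ge c\theta^2\log(1/\gamma)\ge cN\theta\delta$.
\end{proof}

\end{document}
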